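# Sample-based training of fully quantum Boltzmann machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized contrastive divergence trains a quantum Boltzmann machine from samples with a constant number of forward passes per update. However, it needs classical visible units, and its updates are biased and have no convergence guarantee. We remove these restrictions. For any Hamiltonian of few-body Pauli terms, we give an update that uses one data sample and three Gibbs states and provably reaches an approximate stationary point of a variational objective. Our main theorem ties this objective to the likelihood. With a complete set of test functions, it lies between the Kullback–Leibler divergence and $1+W$ times that divergence, where $W$ is the spectral width of the Hamiltonian. Achieving a factor $W^{1-\delta}$ is $\mathsf{C_=P}$-hard. For local models with local, regularized test functions, the objective matches the corresponding Donsker–Varadhan bound up to a size-independent factor. Compared with Donsker–Varadhan training, the number of states per gradient falls from linear to logarithmic in the number of parameters, and a potentially exponential prefactor disappears. This requires adding diagonal couplings during training. A second circuit keeps the logarithmic scaling without them.

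## I. Introduction

Quantum devices can sample from distributions that are believed to be out of classical reach [1], including measurement distributions of Gibbs states at constant temperature [2]. Quantum Boltzmann machines (QBMs) turn such states into generative models [3]. Their usefulness depends on the cost of training. Backpropagation delivers a whole gradient for the price of a few evaluations of a classical network, whereas quantum models usually need a separate circuit for each parameter [4].

Demidik, Tüysüz, Grossi and Jansen [5] obtained a constant cost per update by adapting contrastive divergence (CD) [6] to semi-quantum restricted Boltzmann machines (sqRBMs) [7]. Their method assumes that the Hamiltonian is diagonal on the visible units. As they point out, it is also biased and comes without a convergence guarantee.

The assumption on the visible units excludes even the transverse-field Ising model. Wilde [8] recently gave a training method without it, based on the Donsker–Varadhan (DV) formula. That method uses one circuit per parameter, and it reweights samples by factors that can be exponentially large. Kimura, Kato and Hayashi [9] defined an information-projection objective that upper bounds the Kullback–Leibler (KL) divergence of any QBM. They worked out its optimization for semi-quantum models and noted that the projection becomes nontrivial for quantum visible units. Related work covers expectation maximization for density operators [10] and learning from quantum data [11–13].

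In this work, we obtain constant-cost updates for QBMs with arbitrary connectivity and arbitrary non-commuting terms. We clamp the classical visible units to the data and steer the others with a learned diagonal potential. The resulting objective is a dual form of the one in Ref. [9]. Our central contribution is the converse to their bound: the objective exceeds the KL divergence by at most an explicit multiplicative factor. We also show that this factor is essentially the best that can be computed efficiently.

Section II fixes notation and reviews existing methods. Section III presents the objective, the algorithm, the hardness result, a circuit that needs no added potential, and solvable examples. Section IV discusses limitations. All proofs are in Appendix B.

## II. Background

### A. Boltzmann machines

**Definition 1 (QBM).** A QBM with $n$ visible and $m$ hidden qubits has Hamiltonian $H=\sum_{j=1}^M\theta_jH_j$, where the $H_j$ are Pauli strings. Its state and distribution are

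$$
\rho=e^{-H}/\mathcal Z,\qquad p(v)=\operatorname{Tr}[\Pi_v\rho],\qquad \Pi_v=|v\rangle\langle v|\otimes\mathbb 1^{\otimes m}.
$$

A visible unit is *classical* if every $H_j$ acts on it as $\mathbb 1$ or $Z$. The model is *semi-quantum* if all visible units are classical.

The inverse temperature is absorbed into $\theta$. We write $W\le2\|\theta\|_1$ for the difference between the largest and smallest eigenvalues of $H$. A function $f(v)$ is identified with the operator $\sum_vf(v)\Pi_v$.

One copy of a state $\omega$ gives an estimate of all $M$ terms. Measure a random commuting subset of the terms that contains $H_j$ with probability $\pi_j\ge1/\chi$. Let $\hat h_j$ be the outcome divided by $\pi_j$ if $H_j$ was measured, and zero otherwise. This *readout* satisfies

$$
\mathbb E\,\hat h_j=\operatorname{Tr}[H_j\omega],\qquad \mathbb E\,\hat h_j^2\le\chi,\qquad|\hat h_j|\le\chi. \tag{1}
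$$

One can take $\chi=2$ for transverse-field Ising models and $\chi=3$ for sqRBMs. Random single-qubit bases give $\chi=3^\ell$ for any terms of weight at most $\ell$ [14].

### B. Training Boltzmann machines

Given samples from $q$, the aim is to minimize $D_{\rm KL}(q\|p)$, or equivalently the negative log-likelihood. For a semi-quantum model, the gradient is a difference of expectation values in clamped and free Gibbs states [3,7]. For other models, clamping yields only an upper bound, which fails to train visible transverse fields [3].

The DV formula offers another route:

$$
D_{\rm KL}(q\|p)=\sup_T\big\{\mathbb E_qT-\ln\mathbb E_pe^T\big\}. \tag{2}
$$

Restricting the *critic* $T$ to a parameterized family gives a lower bound that can be estimated from samples. Ref. [8] estimates each derivative of $\mathbb E_pe^T$ with a separate Hadamard test [15]. Obtaining all of them to accuracy $\epsilon$ takes $\mathcal O(M\|e^T\|^2\epsilon^{-2}\log M)$ Gibbs states.

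### C. Contrastive learning

Generalized CD-$k$ [5] uses $3k$ *forward passes* per update. Each pass applies the normalized map $\Gamma_A(X)\propto e^{-A/2}Xe^{-A/2}$, with $A=H$, to a product state and measures the result. We count passes in the same way, allowing $A$ to contain the added potential. Our inputs commute with $A$, so the outputs are Gibbs states and any Gibbs sampler can supply them.

The conditional passes of Ref. [5] are not cheaper than this in general. For example, if all terms containing a hidden $Z$ vanish, their conditional $p(v\mid h^Z)$ is the full model distribution $p(v)$.

Obtaining all derivatives by comparing a free system with a perturbed one is also the principle of equilibrium propagation [16,17]. For finite perturbations, the comparison is the exact gradient of a free-energy difference [18,19]. We use this fact below. What has to be established is that a free-energy difference controls the likelihood in both directions.

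## III. Results

### A. The tilted objective and the likelihood

Fix features $F_1,\dots,F_K:\{0,1\}^n\to[-1,1]$, for instance few-body $Z$ strings, and let $T_w=\sum_aw_aF_a$. We call the features *complete* if, together with the constants, they span all functions of $v$.

For a data point $x$, let $c$ be its restriction to the classical units, and let $P_c$ project onto that configuration. Both $H$ and $T_w$ commute with $P_c$. Denote their restrictions to its range by $H^c$ and $T_w^c$, and the Gibbs state of $H^c$ by $\rho^c$. Let $q_{\rm cl}$ and $p_{\rm cl}$ be the marginals on the classical units.

**Definition 2 (Tilted objective).** For $\mu\ge0$, let $\mathcal D(\theta)=\sup_wJ(\theta,w)$, where

$$
J(\theta,w)=D_{\rm KL}(q_{\rm cl}\|p_{\rm cl})+\mathbb E_{x\sim q}\Big[T_w(x)-\ln\operatorname{Tr}e^{\ln\rho^c+T_w^c}\Big]-\frac\mu2\|w\|_2^2. \tag{3}
$$

Define $J_{\rm DV}$ and $\mathcal D_{\rm DV}$ in the same way, with $\operatorname{Tr}[\rho^ce^{T_w^c}]$ in place of $\operatorname{Tr}e^{\ln\rho^c+T_w^c}$.

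By Eq. (2) and the chain rule, $\mathcal D_{\rm DV}\le D_{\rm KL}(q\|p)$, with equality for complete features and $\mu=0$. Without classical units, $\mathcal D_{\rm DV}$ is the usual regularized DV bound.

The two traces are familiar from the variational formulas for the quantum and measured relative entropies [20]. The Golden–Thompson inequality compares them in one direction. Our main theorem supplies the other.

**Theorem 1 (Equivalence with the likelihood).** For every QBM, data distribution, feature set and $\mu\ge0$,

$$
\mathcal D_{\rm DV}(\theta)\le\mathcal D(\theta)\le\Lambda\,\mathcal D_{\rm DV}(\theta) \tag{4}
$$

holds with $\Lambda=1+W$. Moreover:

1. For complete features and $\mu=0$,
$$
D_{\rm KL}(q\|p)\le\mathcal D(\theta)\le(1+W)\,D_{\rm KL}(q\|p). \tag{5}
$$
2. Let $\mu>0$. Suppose each term fails to commute with at most $d$ features. Suppose also that, for each feature, the terms not commuting with it satisfy $\sum|\theta_j|\le\gamma$. Then Eq. (4) holds with $\Lambda=1+2d(1+\gamma)/\mu$.
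3. For a semi-quantum model, $\mathcal D(\theta)=D_{\rm KL}(q\|p)$, and no features are needed.

By Eq. (5), a model that fits the data well has a small objective, even if it relies on strong non-commuting terms. Part 2 makes the factor independent of system size for bounded-degree models and features, at any fixed temperature. It does not assume decay of correlations.

For incomplete features, a small objective still certifies that

$$
|\mathbb E_qF_a-\mathbb E_pF_a|\le\sqrt{2(1+\mu)\mathcal D(\theta)}\quad\text{for all }a. \tag{6}
$$

### B. Training with three forward passes

The derivatives of $J$ involve only $\rho=\Gamma_H(\mathbb 1)$ and the *tilted state*

$$
\sigma_x=\frac{P_c\,e^{-H+T_w}}{\operatorname{Tr}[P_c\,e^{-H+T_w}]}=\Gamma_{H-T_w}(P_c).
$$

When the features are $Z$ strings, $\sigma_x$ is the state of a clamped QBM with extra diagonal couplings.

An update draws $x\sim q$ and makes three passes. The first reads out $\hat h^+$ on $\sigma_x$. The second reads out $\hat h^-$ on $\rho$. The third measures the visible units of $\sigma_x$, giving $v^+$. We then set

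$$
\Delta\theta=\hat h^+-\hat h^-,\qquad \Delta w=F(x)-F(v^+)-\mu w, \tag{7}
$$

$$
\theta\leftarrow\theta-(\eta\mu/M)\,\Delta\theta,\qquad w\leftarrow w+\eta\,\Delta w. \tag{8}
$$

There is no inner optimization of the critic. Appendix A gives the pseudocode.

**Theorem 2 (Unbiased updates and convergence).** Let $0<\mu\le1$ and $0<\epsilon\le1$.

1. For all $(\theta,w)$, the pair $(\Delta\theta,\Delta w)$ is an unbiased estimate of $\nabla J$, and $\mathbb E\,\Delta\theta_j^2\le4\chi$. Averaging over $\mathcal O\big(\chi\epsilon^{-2}\ln[(M+K)/\delta]\big)$ passes gives every component within $\epsilon$, with probability at least $1-\delta$.
2. Start from $(\theta^{(0)},0)$ with $\eta=\mu\epsilon^2/[12(\chi+4K^2)]$. If
$$
N\ge\frac{48(\chi+4K^2)\,\mathcal D(\theta^{(0)})}{\mu^2\epsilon^4},
\qquad\text{then}\qquad
\frac1N\sum_{t=0}^{N-1}\frac{\mathbb E\|\nabla\mathcal D(\theta^{(t)})\|_2^2}{M}\le\epsilon^2. \tag{9}
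$$

The variance bound does not depend on the temperature, the system size or the strength of the critic. Equation (9) controls the mean squared derivative per parameter of $\mathcal D$ itself, so it accounts for the lag of the critic.

For semi-quantum models, take $K=0$ and $\mu=1$. The update then becomes the known exact likelihood rule [3,7], evaluated with two passes. For an sqRBM, $\sigma_x$ is a product state that can be read out classically. A single quantum pass therefore replaces the $3k$ passes of Ref. [5], without bias and with the guarantee (9) for the KL divergence.

### C. Optimality of the approximation factor

The likelihood gradient of a general QBM is commonly described as intractable [3,5]. The next theorem proves this and shows that a much tighter surrogate is intractable too. Recall that $\mathsf{C_=P}$ is the exact counting class [21]. A polynomial-time quantum algorithm for a $\mathsf{C_=P}$-hard problem would place the polynomial hierarchy in $\mathsf{BQP}$ [22].

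**Theorem 3 (Hardness).** Fix $0<\delta<1$, and let $q$ be concentrated on $0^n$. There is a family of QBMs without hidden units, with $\mathcal O(n)$ bounded-weight terms and polynomially bounded parameters, for which both of the following are $\mathsf{C_=P}$-hard:

1. computing a number between $D_{\rm KL}(q\|p)$ and $W^{1-\delta}D_{\rm KL}(q\|p)$;
2. estimating every $\partial_{\theta_j}D_{\rm KL}(q\|p)$ within $1/n^2$.

On this family, $\rho$ is obtained from a product state by a constant-depth circuit, and the objective in Eq. (5) is classically computable in polynomial time.

### D. A circuit without the tilt

Some devices can prepare $\rho$ but not $\sigma_x$. In that case, the linear dependence on $M$ can still be removed. Let $f:\{0,1\}^n\to[0,1]$ be efficiently computable, and proceed as follows.

1. Use one pass to sample $v'\sim p$, and draw $u$ uniformly from $[-1,1]$.
2. On a second copy of $\rho$, measure the two-outcome observable $S=\sum_v\operatorname{sgn}[f(v)-f(v')-u]\,\Pi_v$. To do so, compute the sign reversibly into an ancilla and measure only that ancilla. Call the outcome $y=\pm1$.
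3. Draw an odd $\nu\ge1$ with probability $8/(\pi\nu)^2$, and draw $t$ with density $\frac{\pi\nu}2e^{-\pi\nu|t|}$. Apply $e^{-iHt}$.
4. Read out $\hat h$.

**Theorem 4 (Gradient from the model state alone).** For every QBM and every $j$,

$$
\mathbb E[-y\hat h_j]=\partial_{\theta_j}\mathbb E_pf,\qquad \mathbb E[(y\hat h_j)^2]\le\chi.
$$

The mean evolution time is $\mathbb E|t|=7\zeta(3)/\pi^3<0.28$.

The random evolution comes from quantum belief propagation [23,15]. The estimator of Refs. [8,15] couples to one $H_j$ first and measures $f$ last. We reverse that order, as is done for unitary circuits in Ref. [24], so that one circuit serves every $j$. Thermal shadow tomography [25] also uses few copies, but its total evolution time grows with the number of observables. Here a single short evolution suffices per sample.

Taking $f=e^T/\|e^T\|$ gives the model gradient of the objective in Ref. [8]. The table compares the resulting costs.

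| Method | Quantum visible units | Unbiased | Passes for all $M$ derivatives within $\epsilon$ |
|---|---|---|---|
| Generalized CD [5] | no | no | no guarantee ($3k$ per update) |
| DV training [8] | yes | yes | $\mathcal O(M\lVert e^T\rVert^2\epsilon^{-2}\log M)$ |
| Theorem 4 (objective and states of [8]) | yes | yes | $\mathcal O(\chi\lVert e^T\rVert^2\epsilon^{-2}\log M)$ |
| Theorem 2 (objective $J$, tilted states) | yes | yes | $\mathcal O(\chi\epsilon^{-2}\log M)$ |

### E. Analytical demonstrations

*Learning a transverse field.* Take one qubit with $H=-Z-\theta X$ and data generated at $\theta^*\ne0$. Up to a constant, the clamped bound of Ref. [3] is $\ln\cosh r$ with $r=\sqrt{1+\theta^2}$. It is minimized at $\theta=0$, whatever the data. In contrast, the single feature $Z$ is complete, and the magnetization $\tanh(r)/r$ is strictly decreasing in $r$. By Eq. (5), $\mathcal D$ vanishes exactly at $\theta=\pm\theta^*$.

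*Exponential weights.* Let $H=-\theta\sum_iX_i$, so that $p$ is uniform, and let the data be independent spins with mean $\bar z\in(0,1)$. The optimal DV critic is $T=\operatorname{artanh}(\bar z)\sum_iZ_i$. The weights $e^T$ then have relative variance $(1+\bar z^2)^n-1$ under $p$. The second moments of $\Delta\theta_j$ in Eq. (7) stay at most $4\chi$ for every $n$.

*Sharpness of Eq. (5).* Take one qubit with gap $W>1$, whose ground state yields outcome $1$ with probability $1/W$, and let $q(0)=1$. Equation (B7) below gives $\mathcal D=1+\ln(1+e^{-W})$, while $D_{\rm KL}=1/W+\mathcal O(W^{-2})$. The coefficient of $W$ in Eq. (5) is therefore optimal.

## IV. Discussion

Sample-based training at a constant number of forward passes per update does not require classical visible units or biased updates. Placing the critic inside the Gibbs state eliminates the importance weights of DV training. Theorem 1 bounds the resulting change in the objective, and Theorem 3 shows that a change of this order is unavoidable in the worst case.

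Several limitations remain. Like Refs. [5,8], we count state preparations, and preparing a Gibbs state can be hard. A tilted state can be harder to prepare than the model state, in which case Theorem 4 is the appropriate tool. Complete feature sets are exponentially large, so an efficient implementation with quantum visible units controls the divergence only as far as its features detect it. The same restriction applies to any DV method with a restricted critic. Finally, Theorem 2 guarantees approximate stationarity rather than a global optimum, and we report no numerical tests.

The proof of Theorem 1 yields a reverse Golden–Thompson inequality, Eq. (B4), for arbitrary Hermitian perturbations. It may also be useful for training on quantum data, where the critic need not be diagonal.

## Appendix A: Training algorithm

**Input:** samples from $q$, features $F$, initial parameters $\theta$, and $\mu,\eta,N$.

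1. Set $w=0$.
2. Repeat $N$ times:
   - Draw $x\sim q$.
   - **Positive phase:** prepare $\sigma_x$ and read out $\hat h^+$.
   - **Negative phase:** prepare $\rho$ and read out $\hat h^-$.
   - **Critic phase** (if $K>0$): prepare $\sigma_x$ and measure $v^+$.
   - Update $\theta$ and $w$ simultaneously by Eqs. (7) and (8).
3. Return one of $\theta^{(0)},\dots,\theta^{(N-1)}$, chosen uniformly at random.

## Appendix B: Derivations and proofs

### 1. Useful facts

Write $D(\sigma\|\rho)=\operatorname{Tr}[\sigma(\ln\sigma-\ln\rho)]$. We use data processing and Pinsker's inequality $\|\sigma-\rho\|_1^2\le2D(\sigma\|\rho)$. For any state $\sigma$ and Hermitian $T$, the Gibbs variational principle and the Golden–Thompson inequality give

$$
\operatorname{Tr}[\sigma T]-D(\sigma\|\rho)\le\ln\operatorname{Tr}e^{\ln\rho+T}\le\ln\operatorname{Tr}[\rho e^T]. \tag{B1}
$$

For Hermitian $A$ and $B$, the first derivative of $s\mapsto\ln\operatorname{Tr}e^{A+sB}$ is the mean of $B$ in the state proportional to $e^{A+sB}$. The second derivative is the Kubo–Mori variance of $B$, which lies in $[0,\|B\|^2]$.

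### 2. Changing the measured distribution of a Gibbs state

**Lemma 1.** Let $\rho=e^{-H}/\mathcal Z$, where $H$ has spectral width at most $W$. Let $\{\Pi_v\}$ be a projective measurement with outcome probabilities $p(v)>0$. For a distribution $r$, set

$$
G=\sum_v\sqrt{r(v)/p(v)}\,\Pi_v,\qquad\sigma=G\rho G,\qquad\mathcal E=\operatorname{Tr}\big[\rho\,(GHG-\tfrac12\{G^2,H\})\big].
$$

Then $\sigma$ is a state with outcome distribution $r$, and

$$
D(\sigma\|\rho)\le D_{\rm KL}(r\|p)+\mathcal E,\qquad \mathcal E\le W\,D_{\rm KL}(r\|p). \tag{B2}
$$

*Proof.* The identity $\operatorname{Tr}[\Pi_v\sigma]=r(v)$ is immediate. Put $A=G\rho^{1/2}$. The states $\sigma=AA^\dagger$ and $\tau=A^\dagger A=\rho^{1/2}G^2\rho^{1/2}$ have the same spectrum, and hence the same entropy. Since $\rho$ commutes with $H$,

$$
D(\sigma\|\rho)-D(\tau\|\rho)=\operatorname{Tr}[(\sigma-\tau)H]=\mathcal E.
$$

Consider the channel that maps $v$ to the state $\rho^{1/2}\Pi_v\rho^{1/2}/p(v)$, which is the Petz recovery map of the measurement. It sends $r$ to $\tau$ and $p$ to $\rho$. Data processing gives $D(\tau\|\rho)\le D_{\rm KL}(r\|p)$, which proves the first inequality.

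In an eigenbasis of $H$ with energies $E_k$ and populations $\rho_k$,

$$
\mathcal E=\sum_{k\ne l}\rho_k|G_{kl}|^2(E_l-E_k).
$$

Subtracting the scalar $B=\operatorname{Tr}[\rho G]=\sum_v\sqrt{r(v)p(v)}$ from $G$ leaves its off-diagonal entries unchanged. Using $\operatorname{Tr}[\rho G^2]=1$, we obtain

$$
\mathcal E\le W\operatorname{Tr}[\rho(G-B)^2]=W(1-B^2)\le-2W\ln B.
$$

Finally, Jensen's inequality gives $\ln B=\ln\mathbb E_r\sqrt{p/r}\ge-\frac12D_{\rm KL}(r\|p)$. ∎

Now let $T=\sum_vT(v)\Pi_v$ and $0<s\le1$, and choose $r\propto p\,e^{sT}$. Then $D_{\rm KL}(r\|p)=s\,\mathbb E_rT-\ln\operatorname{Tr}[\rho e^{sT}]$. Inserting the state of Lemma 1 into Eq. (B1) gives

$$
\ln\operatorname{Tr}e^{\ln\rho+T}\ge\frac1s\ln\operatorname{Tr}[\rho e^{sT}]+\Big(\frac1s-1\Big)D_{\rm KL}(r\|p)-\mathcal E. \tag{B3}
$$

For $1/s=1+W$, the last two terms have a nonnegative sum by Eq. (B2). Therefore

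$$
\ln\operatorname{Tr}e^{\ln\rho+T}\ge(1+W)\ln\operatorname{Tr}\big[\rho\,e^{T/(1+W)}\big]. \tag{B4}
$$

This holds for every Hermitian $T$, because the $\Pi_v$ may be taken to be its spectral projectors.

### 3. Proof of Theorem 1

The upper bound in Eq. (B1), applied to each $\rho^c$, gives $J\ge J_{\rm DV}$. For the converse, it suffices to show that

$$
J(\theta,w)\le s^{-1}J_{\rm DV}(\theta,sw),\qquad s=1/\Lambda, \tag{B5}
$$

either for all $w$ or at a maximizer of $J$.

Each $H^c$ has spectral width at most $W$. For $\Lambda=1+W$, Eq. (B4) thus gives the required inequality for the middle term of Eq. (3). The other two terms obey it because $D_{\rm KL}(q_{\rm cl}\|p_{\rm cl})\ge0$ and $s\le1$. This proves Eq. (4), and part 1 follows from Eq. (2).

*Part 2.* For $\mu>0$, the function $J$ is strongly concave in $w$. Its maximizer satisfies $\mu w_a=\mathbb E_x\big[F_a(x)-\operatorname{Tr}[F_a\sigma_x]\big]$, so $|w_a|\le2/\mu$. Fix this $w$ and a block $c$. We bound $\mathcal E$ in Eq. (B3), with $\rho$, $p$ and $r$ now referring to that block. Expanding in the projectors,

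$$
\mathcal E=-\frac12\sum_j\theta_j\sum_v\big(G(v)-G(v^j)\big)^2\operatorname{Tr}[\rho\,\Pi_vH_j\Pi_{v^j}],
$$

where $v^j$ is obtained from $v$ by the bit flips of $H_j$. By Cauchy–Schwarz, the trace has modulus at most $\sqrt{p(v)p(v^j)}$.

Write $a\sim j$ if $F_a$ and $H_j$ do not commute, and put $\xi_j=\sum_{a\sim j}|w_a|$. A feature commuting with $H_j$ takes the same value at $v$ and $v^j$, so $|T_w(v)-T_w(v^j)|\le2\xi_j$. Since $G\propto e^{sT_w/2}$,

$$
\big(G(v)-G(v^j)\big)^2\le2\,G(v)G(v^j)\,[\cosh(s\xi_j)-1].
$$

Together with $\sum_v\sqrt{r(v)r(v^j)}\le1$, this gives

$$
\mathcal E\le\sum_j|\theta_j|\,[\cosh(s\xi_j)-1].
$$

Take $1/s=1+2d(1+\gamma)/\mu$. Then $s\xi_j\le2sd/\mu\le1$, so $\cosh(s\xi_j)-1\le s^2\xi_j^2\le s^2d\sum_{a\sim j}w_a^2$. Since $\frac\mu2(1-s)=sd(1+\gamma)$, it follows that

$$
\mathcal E\le s^2d\gamma\|w\|_2^2\le\frac\mu2(1-s)\|w\|_2^2.
$$

Insert this into Eq. (B3) and drop the nonnegative KL term. The penalty in Eq. (3) absorbs the error and leaves $-\frac{s\mu}2\|w\|_2^2$, which is the penalty on the right of Eq. (B5). This proves part 2.

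*Part 3.* If all visible units are classical, then $T_w^c$ is the scalar $T_w(x)$. The middle term of Eq. (3) vanishes, and the supremum is attained at $w=0$. ∎

To derive Eq. (6), apply Eq. (2) to $D_{\rm KL}(q_{\rm cl}\|p_{\rm cl})$ with the test function $c\mapsto\ln\operatorname{Tr}[\rho^ce^{T_w^c}]$. This gives

$$
\mathcal D\ge J_{\rm DV}\ge\mathbb E_qT_w-\ln\mathbb E_pe^{T_w}-\frac\mu2\|w\|_2^2.
$$

If only $w_a$ is nonzero, Hoeffding's lemma bounds the right side from below by $w_a(\mathbb E_qF_a-\mathbb E_pF_a)-(1+\mu)w_a^2/2$. Maximizing over $w_a$ gives the claim.

### 4. Proof of Theorem 2

Let $\psi(\theta,w)=\mathbb E_x\ln\operatorname{Tr}e^{-H^c+T_w^c}$, which is jointly convex. Since $p_{\rm cl}(c)=\operatorname{Tr}e^{-H^c}/\mathcal Z$,

$$
J=\text{const}+\ln\mathcal Z+\mathbb E_qT_w-\psi-\frac\mu2\|w\|_2^2.
$$

Differentiation gives

$$
\partial_{\theta_j}J=\mathbb E_x\operatorname{Tr}[H_j\sigma_x]-\operatorname{Tr}[H_j\rho],\qquad
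\partial_{w_a}J=\mathbb E_x\big[F_a(x)-\operatorname{Tr}[F_a\sigma_x]\big]-\mu w_a.
$$

Part 1 now follows from Eq. (1), Bernstein's inequality and a union bound.

For part 2, we use the potential $V=2\mathcal D-J$, of a type standard in minimax optimization [26]. It satisfies $V\ge\mathcal D\ge J(\theta,0)\ge0$, and initially $V\le2\mathcal D(\theta^{(0)})$.

*Lag of the critic.* By strong concavity, the maximizer $w^*(\theta)$ is unique and smooth in $\theta$. Define

$$
\mathbf a=\nabla\mathcal D=\nabla_\theta J(\theta,w^*),\qquad\mathbf b=\nabla_\theta J(\theta,w),\qquad\mathbf e=\nabla_wJ(\theta,w).
$$

Let $\sigma_x^*$ be the tilted state at $w^*$. Using $\nabla_wJ(\theta,w^*)=0$, we find

$$
\mathcal D-J=\mathbb E_xD(\sigma_x^*\|\sigma_x)+\frac\mu2\|w-w^*\|_2^2.
$$

Pinsker's inequality gives $(\mathbf a_j-\mathbf b_j)^2\le2(\mathcal D-J)$, and strong concavity gives $2\mu(\mathcal D-J)\le\|\mathbf e\|_2^2$. Hence

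$$
\|\mathbf a-\mathbf b\|_2^2\le(M/\mu)\|\mathbf e\|_2^2. \tag{B6}
$$

*First-order change.* We have $\nabla V=(2\mathbf a-\mathbf b,-\mathbf e)$. The step $(u,z)=(-\eta\mu\Delta\theta/M,\ \eta\Delta w)$ has conditional mean $(-\eta\mu\mathbf b/M,\ \eta\mathbf e)$. By Eq. (B6),

$$
\mathbb E[\nabla V\cdot(u,z)]=-\frac{\eta\mu}M\big(\|\mathbf a\|_2^2-\|\mathbf a-\mathbf b\|_2^2\big)-\eta\|\mathbf e\|_2^2\le-\frac{\eta\mu}M\|\mathbf a\|_2^2.
$$

*Second-order change.* The function $\mathcal D-\ln\mathcal Z$ is a partial maximum of a jointly concave function, so it is concave. Thus $V$ is a concave function plus $\ln\mathcal Z+\psi+\frac\mu2\|w\|_2^2$. Its second derivative along $(u,z)$ is at most

$$
\|u\|_1^2+(\|u\|_1+\|z\|_1)^2+\mu\|z\|_2^2\le3\big(\|u\|_1^2+\|z\|_1^2\big).
$$

Part 1 gives $\mathbb E\|u\|_1^2\le4\chi\eta^2$. Since $\eta\mu\le1$, the update preserves $|w_a|\le2/\mu$. Hence $|\Delta w_a|\le4$ and $\|z\|_1^2\le16K^2\eta^2$.

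By Taylor's theorem, the two estimates combine to

$$
\mathbb EV^{(t+1)}\le\mathbb EV^{(t)}-\frac{\eta\mu}M\,\mathbb E\|\nabla\mathcal D(\theta^{(t)})\|_2^2+6(\chi+4K^2)\eta^2.
$$

Summing over $t$ bounds the average in Eq. (9) by

$$
\frac{2\mathcal D(\theta^{(0)})}{N\eta\mu}+\frac{6(\chi+4K^2)\eta}\mu.
$$

For the stated $\eta$ and $N$, each term is at most $\epsilon^2/2$. ∎

### 5. Proof of Theorem 3

We combine the correspondence between cubic polynomials and circuit amplitudes [27] with parent Hamiltonians of shallow circuits [2].

Deciding whether a Boolean circuit $\varphi$ is balanced, meaning that it accepts exactly half of its inputs, is $\mathsf{C_=P}$-complete [21]. Write $\varphi$ with NAND and copy gates so that each wire feeds at most two gates. Introduce a variable $y$ for each input and each gate output, and a variable $\lambda_g$ for each gate. Let $n$ be the total number of variables. Over $\mathbb F_2$, set

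$$
R=y_{\rm out}+\sum_g\lambda_g(y_g+\phi_g),
$$

where $\phi_g=1+y_{g_1}y_{g_2}$ for a NAND gate and $\phi_g=y_{g_1}$ for a copy gate. Summing over the $\lambda_g$ enforces every gate, so

$$
\sum_{y,\lambda}(-1)^R=2^{\#\text{gates}}\sum_{\text{inputs}}(-1)^\varphi.
$$

The polynomial $R$ has degree at most three, and each variable occurs in $\mathcal O(1)$ monomials. Therefore $U=\mathrm{Had}^{\otimes n}(-1)^R\,\mathrm{Had}^{\otimes n}$ has constant depth. Its amplitude $U_{00}=2^{-n}\sum(-1)^R$ vanishes if $\varphi$ is balanced, and has modulus at least $2^{-n}$ otherwise.

Choose an integer $\kappa>2/\delta$, put $b=n^\kappa$, and let

$$
H=-\frac b2\sum_iUZ_iU^\dagger.
$$

Each summand has bounded support. Thus $H$ has $\mathcal O(n)$ bounded-weight Pauli terms, with $\|\theta\|_1=\mathcal O(bn)$ and $W=bn$. Its Gibbs state is $U$ applied to a product state, and

$$
p(0^n)=(1+e^{-b})^{-n}\sum_{z\in\{0,1\}^n}e^{-b|z|}\,|U_{0z}|^2.
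$$

If $\varphi$ is balanced, then $p(0^n)\le e^{-b}$, so $D_{\rm KL}\ge b$. Otherwise $p(0^n)\ge8^{-n}$, so $D_{\rm KL}<3n$. Since $(\kappa+1)\delta>2$, we have $3nW^{1-\delta}<b$ for large $n$. A number as in part 1 therefore decides whether $\varphi$ is balanced.

For part 2, differentiate with respect to $b$:

$$
\sum_j\frac{\theta_j}b\,\partial_{\theta_j}D_{\rm KL}=\frac{\sum_z|z|\,e^{-b|z|}|U_{0z}|^2}{\sum_ze^{-b|z|}|U_{0z}|^2}-\frac n{1+e^b}.
$$

The first ratio is at least $1$ in the balanced case and at most $n4^ne^{-b}=o(1)$ otherwise. The last term is $o(1)$. Errors of $1/n^2$ in the components change the left side by $\mathcal O(1/n)$, so they do not obscure this gap.

Finally, consider any model without hidden units, with complete features, $\mu=0$ and $q(0^n)=1$. Then

$$
\mathcal D=\langle0^n|H|0^n\rangle+\ln\mathcal Z. \tag{B7}
$$

Indeed, Eq. (B1) with $\sigma=|0^n\rangle\langle0^n|$ gives the upper bound, and the critics $T=-t(\mathbb 1-\Pi_{0^n})$ attain it as $t\to\infty$. For our family, the first term is a sum of local terms and $\mathcal Z=[2\cosh(b/2)]^n$. Both are efficiently computable. ∎

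### 6. Proof of Theorem 4

Let $\bar f=f-\mathbb E_pf$. For $|\alpha|\le1$, we have $\mathbb E_u\operatorname{sgn}(\alpha-u)=\alpha$, so $\mathbb E_{u,v'}S=\bar f$. The projectors $S_\pm=(\mathbb 1\pm S)/2$ satisfy $\sum_yy\,S_y\rho S_y=\frac12\{S,\rho\}$. Equation (1) then gives

$$
\mathbb E[y\hat h_j]=\mathbb E_t\operatorname{Tr}\big[H_j\,e^{-iHt}\tfrac12\{\bar f,\rho\}e^{iHt}\big].
$$

By the partial-fraction expansion of $\tanh$, the evolution time has characteristic function

$$
\mathbb E\,e^{-i\omega t}=\sum_{\nu\text{ odd}}\frac8{\pi^2\nu^2+\omega^2}=\frac{\tanh(\omega/2)}{\omega/2}.
$$

For $\omega=E_k-E_l$, the Gibbs populations obey

$$
\frac{\rho_k+\rho_l}2\,\frac{\tanh(\omega/2)}{\omega/2}=\int_0^1\rho_k^s\rho_l^{1-s}\,ds.
$$

Evaluating the trace in the eigenbasis of $H$ and applying Duhamel's formula, we obtain

$$
\mathbb E[y\hat h_j]=\int_0^1\operatorname{Tr}[H_j\rho^s\bar f\rho^{1-s}]\,ds=-\frac{\operatorname{Tr}[\bar f\,\partial_{\theta_j}e^{-H}]}{\mathcal Z}=-\partial_{\theta_j}\mathbb E_pf.
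$$

The second-moment bound follows from $y^2=1$ and Eq. (1). The mean time is $\sum_{\nu\text{ odd}}8/(\pi\nu)^3=7\zeta(3)/\pi^3$. Bernstein's inequality and a union bound give the corresponding entry of the table. ∎
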